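# A short proof of Poisson approximation for self-loops and multiple edges in the configuration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, van der Hofstad and Holmgren used Stein's method to estimate how far the numbers of self-loops and multiple edges in the configuration model are from being Poisson. Their proof follows the effect of a rewiring through nine cases. We give a proof of about one page, which asks only whether two self-loops or double edges have a half-edge in common. It treats self-loops, multiple edges, their sum and their joint law at once.

The original theorem omits some terms and is false as literally stated, as we show by example. We prove it with these terms restored. For multiple edges, for the sum and for the probability of simplicity, this gives the original bounds whenever the proportion of half-edges at vertices of degree at least two is bounded away from zero.

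**Keywords:** configuration model, Stein–Chen method, monotone coupling, simple graphs.

## 1. Introduction and motivation

### 1.1. Models and results

Fix positive integers $\mathbf d=(d_i)_{i\in[n]}$ whose sum $\ell_n$ is even. Attach $d_i$ half-edges to vertex $i$, and let $\pi$ be a uniformly random perfect matching of all the half-edges. Reading each pair of $\pi$ as an edge gives the configuration model $\mathrm{CM}_n(\mathbf d)$. With $X_{ij}$ the number of edges joining $i$ and $j$, put

$$
S_n=\sum_{i}X_{ii},\qquad M_n=\sum_{i<j}\binom{X_{ij}}2 .
$$

The graph is simple exactly when $S_n+M_n=0$. We write $\lambda_n^S=\mathbb E[S_n]$, $\lambda_n^M=\mathbb E[M_n]$ and $\lambda_n=\lambda_n^S+\lambda_n^M$.

Let $(m)_r=m(m-1)\cdots(m-r+1)$. The error terms involve

$$
\nu_n=\frac1{\ell_n}\sum_i(d_i)_2,\qquad
\mu_n=\frac1{\ell_n}\sum_i(d_i)_3,\qquad
\kappa_n=\mu_n+\nu_n=\frac1{\ell_n}\sum_i d_i(d_i-1)^2 .
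$$

Our $\mu_n$ is the $\mu_n^{(3)}$ of [1]. By Cauchy–Schwarz, $\nu_n^2\le\kappa_n$. Also, $\lambda_n^S=\nu_n\ell_n/(2(\ell_n-1))$ lies between $\nu_n/2$ and $\nu_n$. We denote total variation distance by $d_{\rm TV}$, and identify a random variable with its law inside it.

**Theorem 1.1 (Poisson approximation of self-loops and multiple edges).** *There is an absolute constant $C$ such that, for every degree sequence,*

$$
d_{\rm TV}\big(S_n,\mathrm{Po}(\lambda_n^S)\big)\le \frac{C}{\lambda_n^S\vee1}\,\frac{\kappa_n}{\ell_n},\tag{1.1}
$$

$$
d_{\rm TV}\big(M_n,\mathrm{Po}(\lambda_n^M)\big)\le \frac{C}{\lambda_n^M\vee1}\,\frac{\mu_n^2+\nu_n^2\kappa_n}{\ell_n},\tag{1.2}
$$

$$
d_{\rm TV}\big(S_n+M_n,\mathrm{Po}(\lambda_n)\big)\le \frac{C}{\lambda_n\vee1}\,\frac{\mu_n^2+(1+\nu_n)^2\kappa_n}{\ell_n}.\tag{1.3}
$$

*In particular, $\mathbb P(\mathrm{CM}_n(\mathbf d)\text{ simple})=e^{-\lambda_n}+r_n$, with $|r_n|$ at most the right-hand side of (1.3). Moreover,*

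$$
d_{\rm TV}\big((S_n,M_n),\mathrm{Po}(\lambda_n^S)\otimes\mathrm{Po}(\lambda_n^M)\big)\le C\,\frac{\mu_n^2+(1+\nu_n)^2\kappa_n}{\ell_n}.\tag{1.4}
$$

Each simple graph with degrees $\mathbf d$ arises from $\prod_i d_i!$ matchings. The number of such graphs is therefore $(e^{-\lambda_n}+r_n)(\ell_n-1)!!/\prod_i d_i!$.

Apart from (1.4), this is the main theorem of Angel, van der Hofstad and Holmgren [1, Theorem 1.1], with a correction. (All references to [1] are to its arXiv version.) There, the numerators over $\ell_n$ in (1.1), (1.2) and (1.3) are stated as

$$
\nu_n^2,\qquad \mu_n^2+\nu_n^4,\qquad \mu_n^2+\nu_n^4,\tag{1.5}
$$

respectively. These follow from Theorem 1.1 under the following conditions.

**Corollary 1.2 (The bounds in their original form).**

*(a) If $\kappa_n\ge\varepsilon$ for some $\varepsilon\in(0,1]$, then (1.2), (1.3) and the bound on $r_n$ hold with numerator $\mu_n^2+\nu_n^4$ and constant $80\,\varepsilon^{-3}C$.*

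*(b) If $\kappa_n\le K\nu_n^2$, then (1.1) holds with numerator $\nu_n^2$ and constant $KC$.*

The condition in (a) holds when a proportion $\varepsilon$ of the half-edges belong to vertices of degree at least two. In particular, it holds with $\varepsilon=1$ when no vertex has degree one. Neither condition can be dropped.

**Proposition 1.3 (The additional terms are needed).**

*(a) Suppose that $d_1=d$ with $2\le d\le\sqrt{\ell_n}$, and that all other degrees are $1$. Then $M_n=0$ and*

$$
e^{-\lambda_n^S}-\mathbb P(S_n=0)\ge\frac{\kappa_n}{12\,\ell_n}.
$$

*(b) Suppose that $d_1=d_2=2$, and that all other degrees are $1$. Then*

$$
d_{\rm TV}\big(M_n,\mathrm{Po}(\lambda_n^M)\big)\ge\ell_n^{-4}.
$$

In (a) with $d=\sqrt{\ell_n}$, we have $\nu_n\to1$ and the distance in (1.1) is of order $\ell_n^{-1/2}$, whereas (1.5) would give $O(\ell_n^{-1})$. In (a) we also have $\mu_n^2+\nu_n^4\le\kappa_n^2$, so the original bounds for $S_n+M_n$ and $r_n$ fail in this family as soon as $\kappa_n\to0$. In (b), the bound (1.2) has the correct order $\ell_n^{-4}$, whereas (1.5) would give $O(\ell_n^{-5})$.

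The discrepancy arises when the estimates of [1] are collected. The term of order $\mu_n/\ell_n$ from its case (a3) is left out, and lower powers of $\nu_n$ are absorbed into higher ones. With all terms kept, those estimates have the same order as (1.1)–(1.3). Thus nothing is lost by the shorter proof.

We now turn to earlier work. Bollobás [4] introduced the model to count regular graphs, following Bender and Canfield [3]. Janson [8, 9] studied the probability of simplicity for general degrees by the method of moments. Our closest source is [1], from which we take the decomposition into indicators and the rewiring. Its authors also noticed that the rewiring is monotone, but used this only to deduce one group of cases from another.

The principle that a monotone coupling reduces Stein's bound to covariances is due to Barbour, Holst and Janson [2, Chapter 2], and the first half of our Proposition 3.2 is an instance of it. Couplings of this kind were used for cycles in random regular graphs in [6, 10, 11]; see also [5, Chapter 2]. Lu and Székely [12] exploit related correlation properties of random matchings through the local lemma. Recently, Imai [7] obtained a joint normal–Poisson approximation that includes $S_n$ and $M_n$.

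The tools used here are therefore known. The simplification comes from using monotonicity for all disjoint pairs, and summing the overlapping pairs one half-edge at a time. We never need to determine what a rewiring creates, or which vertices two structures share.

### 1.2. Finite- and infinite-variance degrees

The joint Poisson limit and the central limit theorems of [1] are unaffected by the correction. Let $d_{\max}=\max_i d_i$, and let $Z$ be standard normal.

**Corollary 1.4 (Limit laws).** *As $n\to\infty$, the following hold.*

*(a) If $\nu_n\to\nu<\infty$ and $d_{\max}=o(\sqrt{\ell_n})$, then $(S_n,M_n)$ converges in total variation to $\mathrm{Po}(\nu/2)\otimes\mathrm{Po}(\nu^2/4)$.*

*(b) If $\nu_n\to\infty$ and $d_{\max}=o(\ell_n)$, then $(S_n-\lambda_n^S)/\sqrt{\lambda_n^S}\xrightarrow{d}Z$.*

*(c) If $\nu_n\to\infty$ and $d_{\max}=o(\sqrt{\ell_n})$, then $(M_n-\lambda_n^M)/\sqrt{\lambda_n^M}\xrightarrow{d}Z$.*

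The independence in (a) comes directly from (1.4), so the Poisson Cramér–Wold device of [1] is not needed.

### 1.3. Discussion and open problems

The error in Theorem 1.1 has two sources. The terms containing $\kappa_n$ measure the competition of self-loops and double edges for the same half-edge. The term $\mu_n^2/\ell_n$ comes from triple edges, which produce double edges in clusters.

Proposition 1.3 gives matching lower bounds only for particular degree sequences. It would be interesting to know the exact order of the three distances in general. The covariances in our proof have both signs, so cancellation may occur.

**Organization.** Section 2 records the Stein–Chen bound and the probabilities of partial matchings. Section 3 contains the coupling and the estimate that it yields. Section 4 completes the proof of Theorem 1.1, and then treats the corollaries and the examples.

## 2. Preliminaries

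From here on we drop the subscript $n$. Until the end of Section 4.1, the constants implicit in $O(\cdot)$ are absolute.

### 2.1. Poisson approximation

Let $(I_\alpha)_{\alpha\in\Lambda}$ be a finite family of indicators with means $p_\alpha>0$. Put $W=\sum_\alpha I_\alpha$ and $m=\mathbb E[W]$. For each $\alpha$, let $(J_{\beta\alpha})_{\beta\ne\alpha}$ be defined on the same probability space, with the law of $(I_\beta)_{\beta\neq\alpha}$ given $I_\alpha=1$. Set

$$
\Delta=\sum_\alpha p_\alpha^2+\sum_\alpha\sum_{\beta\ne\alpha}p_\alpha\,\mathbb E|I_\beta-J_{\beta\alpha}| .
$$

**Theorem 2.1 (Stein–Chen bounds [2, Theorems 1.B and 10.B]).** *In this setting,*

$$
d_{\rm TV}\big(W,\mathrm{Po}(m)\big)\le\frac{\Delta}{m\vee1},
\qquad
d_{\rm TV}\Big((I_\alpha)_{\alpha\in\Lambda},\bigotimes_{\alpha\in\Lambda}\mathrm{Po}(p_\alpha)\Big)\le\Delta .
$$

The first inequality is also the starting point of [1]. We use the second only for (1.4).

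### 2.2. Pairing probabilities

Any $k$ given disjoint pairs of half-edges all belong to $\pi$ with probability

$$
\rho_k=\frac1{(\ell-1)(\ell-3)\cdots(\ell-2k+1)} .
$$

We set $\rho_k=0$ if $2k>\ell$. For $1\le j\le4$ and $2j\le\ell$, we have $\ell-2j+1\ge\ell/(2j)$, and hence $1\le\ell/(\ell-2j+1)\le1+56/\ell$. So there is an absolute constant $C_0$ such that

$$
\ell^{-k}\le\rho_k\le(1+C_0/\ell)\,\ell^{-k}\qquad(1\le k\le4,\ 2k\le\ell).\tag{2.1}
$$

## 3. A coupling for self-loops and multiple edges

A *pattern* is a set $\alpha$ of one or two disjoint pairs of half-edges. Let $H_\alpha$ be the set of half-edges that it uses, and let $I_\alpha$ be the indicator that $\alpha\subseteq\pi$. Thus $p_\alpha=\rho_{|\alpha|}$. We say that $\alpha$ and $\beta$ *overlap*, written $\alpha\sim\beta$, if $H_\alpha\cap H_\beta\neq\varnothing$. In particular, $\alpha\sim\alpha$.

Given $\pi$ and $\alpha$, build a perfect matching $\pi^\alpha$ as follows. Delete the pairs of $\pi$ that meet $H_\alpha$, insert the pairs of $\alpha$, and match the leftover half-edges uniformly at random. Let $J_{\beta\alpha}$ be the indicator that $\beta\subseteq\pi^\alpha$.

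**Lemma 3.1 (Rewiring).** *The matching $\pi^\alpha$ has the law of $\pi$ given $I_\alpha=1$. If $\beta\not\sim\alpha$, then $J_{\beta\alpha}\ge I_\beta$.*

*Proof.* Permuting the half-edges outside $H_\alpha$ preserves both the law of $\pi$ and the rewiring rule, so it preserves the law of $\pi^\alpha$. These permutations act transitively on the perfect matchings that contain $\alpha$. Hence $\pi^\alpha$ is uniform among them. The second claim holds because no pair disjoint from $H_\alpha$ is deleted. ∎

Now fix any family $\Lambda$ of patterns. For a half-edge $s$, let $q_s$ be the expected number of patterns of $\Lambda$ that occur in $\pi$ and use $s$. Let $\tau$ be the expected number of ordered pairs of distinct, overlapping patterns of $\Lambda$ that occur in $\pi$. That is,

$$
q_s=\sum_{\alpha:\,s\in H_\alpha}p_\alpha,\qquad
\tau=\sum_{\alpha\sim\beta,\ \alpha\ne\beta}\mathbb E[I_\alpha I_\beta].
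$$

**Proposition 3.2 (Cost of the coupling).** *For every family $\Lambda$ of patterns,*

$$
\Delta\le(C_0+1)\sum_s q_s^2+\tau .
$$

*Proof.* Let $\alpha\ne\beta$. By Lemma 3.1, $p_\alpha\mathbb E[J_{\beta\alpha}]=\mathbb E[I_\alpha I_\beta]$. If $\alpha\not\sim\beta$, then $J_{\beta\alpha}\ge I_\beta$, and (2.1) gives

$$
p_\alpha\mathbb E|I_\beta-J_{\beta\alpha}|
=\rho_{|\alpha|+|\beta|}-\rho_{|\alpha|}\rho_{|\beta|}
\le\frac{C_0}{\ell}\,p_\alpha p_\beta .
$$

If $\alpha\sim\beta$, we use $|I_\beta-J_{\beta\alpha}|\le I_\beta+J_{\beta\alpha}$ to get

$$
p_\alpha\mathbb E|I_\beta-J_{\beta\alpha}|\le p_\alpha p_\beta+\mathbb E[I_\alpha I_\beta].
$$

Summing, and adding the diagonal terms $p_\alpha^2$, we obtain

$$
\Delta\le C_0\frac{m^2}{\ell}+\sum_{\alpha\sim\beta}p_\alpha p_\beta+\tau .
$$

Overlapping patterns share some half-edge $s$, so the middle sum is at most $\sum_s q_s^2$. Finally, $m\le\sum_s q_s$, so $m^2/\ell\le\sum_s q_s^2$ by Cauchy–Schwarz. ∎

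## 4. Proofs of main theorems

### 4.1. Poisson approximation

**Conclusion to the proof of Theorem 1.1.** Let $\Lambda_S$ consist of the patterns that form one self-loop. Let $\Lambda_M$ consist of those that form two parallel edges between distinct vertices. For $\Lambda=\Lambda_S$, $\Lambda_M$ and $\Lambda_S\cup\Lambda_M$, the sum $W$ equals $S$, $M$ and $S+M$, respectively. Put $\theta=1$, $\nu$ and $1+\nu$ in these three cases.

We first bound $q_s$ for a half-edge $s$ at vertex $i$. A self-loop through $s$ is specified by a second half-edge at $i$. A double edge through $s$ is specified by a second half-edge at $i$, together with an ordered pair of half-edges at some other vertex. The two types therefore contribute

$$
(d_i-1)\rho_1\qquad\text{and}\qquad(d_i-1)\sum_{j\ne i}(d_j)_2\,\rho_2\le(d_i-1)\,\nu\ell\rho_2
$$

to $q_s$. By (2.1), $q_s=O(\theta(d_i-1)/\ell)$, and so

$$
\sum_s q_s^2=O\Big(\frac{\theta^2}{\ell^2}\sum_i d_i(d_i-1)^2\Big)=O\Big(\frac{\theta^2\kappa}{\ell}\Big).\tag{4.1}
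$$

We next bound $\tau$. Two patterns that occur in $\pi$ and share a half-edge must share the pair containing it. If they are distinct, they are therefore two double edges with one edge in common. Hence $\tau=0$ for $\Lambda_S$, while for the other two families

$$
\tau=\sum_{i<j}\mathbb E\big[(X_{ij})_3\big]=\rho_3\sum_{i<j}(d_i)_3(d_j)_3=O\Big(\frac{\mu^2}{\ell}\Big).\tag{4.2}
$$

Inserting (4.1) and (4.2) into Proposition 3.2, and applying the first bound of Theorem 2.1, proves (1.1)–(1.3). The bound on $r_n$ is (1.3) applied to the set $\{0\}$.

For (1.4), apply the second bound of Theorem 2.1 to $\Lambda_S\cup\Lambda_M$. Then sum the coordinates within $\Lambda_S$ and within $\Lambda_M$, which cannot increase the total variation distance. ∎

### 4.2. Proofs of the corollaries

**Proof of Corollary 1.2.** Part (b) is immediate. For (a), the inequalities $\nu^2\le\kappa$ and $\kappa\ge\varepsilon$ give $(1+\nu)^2\le2+2\kappa\le4\kappa/\varepsilon$. The numerators in (1.2) and (1.3) are thus at most $5\kappa^2/\varepsilon$.

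If $\mu\ge\kappa/2$, then $\kappa^2\le4\mu^2$. Otherwise $\nu\ge\kappa/2\ge\varepsilon/2$, and $\kappa^2\le4\nu^2\le16\nu^4/\varepsilon^2$. In either case, $5\kappa^2/\varepsilon\le80\,\varepsilon^{-3}(\mu^2+\nu^4)$. ∎

**Proof of Corollary 1.4.** We have $\mu\le\kappa\le d_{\max}\nu$ and $\nu\le d_{\max}$. When $d_{\max}=o(\sqrt\ell)$, the bound $\sum_i((d_i)_2)^2\le d_{\max}^2\ell\nu$ also gives

$$
\lambda^M=\frac{\rho_2}4\Big(\ell^2\nu^2-\sum_i\big((d_i)_2\big)^2\Big)=\frac{\nu^2}4+o(\nu+\nu^2).
$$

In (a), the two means therefore converge to the stated limits, and the right-hand side of (1.4) is $O(d_{\max}^2/\ell)=o(1)$.

In (b), the right-hand side of (1.1) is $O(d_{\max}/\ell)=o(1)$. In (c), that of (1.2) is $O(d_{\max}^2/\ell)=o(1)$. In both cases the mean diverges, so the claim follows from the central limit theorem for the Poisson distribution. ∎

### 4.3. Proofs of the lower bounds

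**Proof of Proposition 1.3.** (a) Only vertex $1$ has degree above one, so $M=0$. Reveal the partners of its half-edges one at a time. If the first $k$ have created no self-loop, then the next has $\ell-1-2k$ possible partners, of which $d-1-k$ belong to vertex $1$. Hence

$$
\mathbb P(S=0)=\prod_{k=0}^{d-1}(1-x_k),\qquad x_k=\frac{d-1-k}{\ell-1-2k}\in[0,1).
$$

Since $x_k\ge(d-1-k)/(\ell-1)$,

$$
\sum_k x_k\ge\lambda^S,\qquad
\sum_k x_k^2\ge\frac{(d-1)d(2d-1)}{6\ell^2}\ge\frac{\kappa}{3\ell}.
$$

The inequality $1-x\le e^{-x-x^2/2}$ on $[0,1)$ now yields $\mathbb P(S=0)\le e^{-\lambda^S-\kappa/(6\ell)}$. From $d^2\le\ell$ we get $\lambda^S\le1/2$ and $\kappa\le\ell$. Therefore

$$
e^{-\lambda^S}-\mathbb P(S=0)\ge e^{-1/2}\big(1-e^{-\kappa/(6\ell)}\big)\ge\frac{e^{-1/2}\kappa}{7\ell}\ge\frac{\kappa}{12\,\ell}.
$$

(b) Here $M\le1$, and $\lambda^M=2\rho_2$ lies between $2\ell^{-2}$ and $2/3$. The distance is at least the mass that $\mathrm{Po}(\lambda^M)$ gives to the point $2$, which is

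$$
\tfrac12e^{-\lambda^M}(\lambda^M)^2\ge2e^{-2/3}\ell^{-4}\ge\ell^{-4}.\qquad∎
$$
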